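\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Speckle intensity correlations behind a scattering medium:\\ a short proof of the imaging formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the main result of [J. Garnier and K. S\o lna, arXiv:1804.00552]. That result states that the empirical covariance of the speckle intensities produced by two positions of a mask is self-averaging and proportional to the squared modulus of the autocorrelation of the mask. We write every moment of the white-noise paraxial wave field as an absolutely convergent series. In the scintillation regime the terms without a fast phase add up exactly to the Gaussian summation rule, and each of the other terms is cancelled by a translation of half a period. The proof also gives a mean-square bound for the self-averaging, and it applies to masks with sharp edges such as a double slit.
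\end{abstract}

\noindent{\it Keywords}: Waves in random media, speckle imaging, Gaussian summation rule.

\section{Introduction}

A wave that has crossed a thick random medium forms a speckle pattern in which the incident profile is no longer visible. Newman and Webb \cite{NW} showed that the profile can still be recovered if one translates it and correlates the recorded intensities. They explained this by assuming that the transmitted field is circular Gaussian. Garnier and S\o lna \cite[Proposition 4.3]{GS18} derived the imaging formula from the white-noise paraxial model, in the scintillation regime with strong scattering and a large enhanced aperture.

The difficult step is the Gaussian summation rule for the moments of the field. In \cite{GS18} it is a seven-term expansion of the Fourier transform of the fourth moment, for whose proof the reader is referred to the analysis of Gaussian beams in \cite{GS16}. Self-averaging, which involves eighth moments, is then justified by counting speckle spots. Bal and Nair \cite{BN1} proved the summation rule at all orders, and extended it in \cite{BN2,BN3}. They split the solution operator of the phase-compensated moment equation, acting on bounded measures, into a Gaussian part and a remainder that they estimate quantitatively. Under additional hypotheses on the medium this gives a rate of convergence, which we do not seek. For narrow beams observed in the Fourier domain, Gaussian limits were obtained in \cite{BKR} by the method of moments and in \cite{GK} by a martingale argument and a diagram expansion.

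In this paper we prove the imaging formula, with its self-averaging, starting from It\^o's formula and using none of these asymptotic results. Two ingredients are borrowed. The first is the explicit Dyson series for a potential that is the Fourier transform of a measure, which is classical in the theory of Feynman integrals \cite{AHK,CHRSS,MC}. The second is the idea of discarding oscillatory terms, which underlies \cite{BKR,BN1,GS16,GK} and is applied term by term in \cite{BKR,GK}. The simplification comes from writing the series in physical space. The fast phase of a term is then governed by one integer matrix $Q$. The equation $Q=0$ says precisely that the term is a Gaussian pairing, and a single translation disposes of all the terms with $Q\neq0$. No ansatz, no classification of the oscillatory terms, and no operator estimate is needed, and the eighth moment costs no more than the fourth.

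Section \ref{sec:cov} defines the measured quantity. Section \ref{sec:model} recalls the model and derives the series. Section \ref{sec:scin} treats the scintillation regime and leads to the main result, Proposition \ref{prop:main}. Section \ref{sec:con} concludes.

\section{The intensity covariance function}
\label{sec:cov}

We use the set-up of \cite{GS18}, in any transverse dimension $d\geq1$. A mask in the plane $z=0$, translated by $r\in\RR^d$, creates the field $U_r(x)=U(x-r)$. The transmitted field in the plane $z=\ell$ is $E_r(x)$. A camera with pixel size $\rho_o\geq0$ records
\[
I_r=\chi*|E_r|^2 ,
\]
where $\chi$ is the centered Gaussian density with covariance $\rho_o^2{\bf I}$ (the Dirac mass if $\rho_o=0$). The camera occupies a set $A_o$ of positive measure, and $\av{f}=|A_o|^{-1}\int_{A_o}f(x)\dd x$. The empirical intensity covariance is the random variable
\begin{equation}
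\label{eq:C}
C^{\rho_o}_{r,r'}=\av{I_rI_{r'}}-\av{I_r}\av{I_{r'}} .
\end{equation}
It is to be compared with the squared modulus of the autocorrelation
\begin{equation}
\label{eq:Lambda}
\Lambda(R)=\int U\Big(X+\frac R2\Big)\overline U\Big(X-\frac R2\Big)\dd X
=\frac1{(2\pi)^d}\int|\hat U(\zeta)|^2e^{i\zeta\cdot R}\dd\zeta ,
\end{equation}
where $\hat U(\zeta)=\int U(X)e^{-i\zeta\cdot X}\dd X$. The function $|\Lambda|^2$ is the input of the phase retrieval procedure of \cite{NW}.

We assume that
\begin{equation}
\label{eq:hypU}
U\in L^2(\RR^d),\qquad e^{it\Delta}U\ \mbox{is continuous and}\ \|e^{it\Delta}U\|_\infty\leq b\quad\mbox{for }0<t\leq1,
\end{equation}
for some constant $b$. This holds for every $U\in L^2$ with $\hat U\in L^1$, which is the class implicit in the $L^1$ expansion of \cite[Proposition 4.1]{GS18}. It also holds for finite linear combinations of indicator functions of boxes, such as a double slit, because Fresnel integrals over intervals are uniformly bounded.

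\section{The white-noise paraxial model}
\label{sec:model}

\subsection{The It\^o-Schr\"odinger equation}

The transmitted field is $E_r=\phi_r(\cdot,\ell)$, where $\phi_r$ solves the It\^o equation
\begin{equation}
\label{eq:IS}
{\rm d}\phi_r=\frac{i}{2k_o}\Delta\phi_r\dd z-\frac{k_o^2\gamma_0(0)}8\phi_r\dd z+\frac{ik_o}2\phi_r\dd B(x,z),\qquad\phi_r(\cdot,0)=U_r .
\end{equation}
Here $k_o$ is the wavenumber and $B$ is a real Brownian field with covariance $\gamma_0(x-x')(z\wedge z')$. The model is derived in \cite{GS09}. For initial data in $L^2$ it has a unique solution, whose $L^2$ norm is conserved \cite{DP}.

As in \cite{GS18}, the covariance $\gamma_0$ is continuous and integrable. By Bochner's theorem $\hat\gamma_0$ is then nonnegative and integrable, so that
\begin{equation}
\label{eq:nu}
\frac{k_o^2}4\gamma_0(x)=\int e^{iq\cdot x}\,\nu({\rm d}q)
\end{equation}
for a finite, positive, absolutely continuous measure $\nu$. We denote the optical depth by
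\[
s=\frac{k_o^2\gamma_0(0)\ell}4=\frac{2\ell}{\ell_{\rm sca}} ,
\]
where $\ell_{\rm sca}$ is the scattering mean free path. The measure ${\rm d}\lambda_m=\prod_{l=1}^m{\rm d}t_l\,\nu({\rm d}q_l)$ on $([0,\ell]\times\RR^d)^m$ has mass $s^m$.

\subsection{The moments of the transmitted field}

Fix $N$ signs $\sigma_j=\pm1$, points $x_j$, and shifts $r_j$. Write $f^{(+1)}=f$ and $f^{(-1)}=\overline f$, and set
\[
Z_j=E_{r_j}^{(\sigma_j)}(x_j),\qquad j=1,\ldots,N .
\]
We identify a pair of indices $j<j'$ with the vector $e\in\RR^N$ whose only nonzero entries are $e_j=1$ and $e_{j'}=-1$, and we give it the sign $-\sigma_j\sigma_{j'}$. A \emph{word} of length $|w|=m\geq0$ is a sequence $w=(e^1,\ldots,e^m)$ of pairs, and $\kappa_w$ is the product of their signs. To a word we attach the symmetric matrix
\begin{equation}
\label{eq:Q}
Q_{ll'}=\sum_{j=1}^N\sigma_j\,e^l_j\,e^{l'}_j,\qquad1\leq l,l'\leq m,
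\end{equation}
and the following functions of $(t_l,q_l)_{l\leq m}$:
\[
P_j=\sum_le^l_jq_l,\qquad
S_j=\frac{\sigma_j}{k_o}\sum_lt_le^l_jq_l,\qquad
\Phi=\frac1{2k_o}\sum_{l,l'}(t_l\wedge t_{l'})\,Q_{ll'}\,q_l\cdot q_{l'} .
\]

\begin{prop}
\label{prop:series}
Assume that the freely propagated fields $f_j=e^{i\ell\Delta/(2k_o)}U_{r_j}$ are bounded and continuous. Then
\begin{equation}
\label{eq:series}
\begin{split}
\EE\big[Z_1\cdots Z_N\big]&=e^{-Ns/2}\sum_w\frac{T_w}{|w|!},\\
T_w&=\kappa_w\int e^{-i\Phi}\prod_{j=1}^Ne^{iP_j\cdot x_j}f_j^{(\sigma_j)}(x_j-S_j)\dd\lambda_{|w|} .
\end{split}
\end{equation}
\end{prop}

There are $\binom N2^m$ words of length $m$, and $|T_w|\leq s^{|w|}\prod_j\|f_j\|_\infty$. The series therefore converges absolutely and uniformly.

\begin{proof}
Let ${\bf x}=(x_1,\ldots,x_N)$ and $M({\bf x},z)=e^{Nk_o^2\gamma_0(0)z/8}\,\EE\big[\prod_j\phi_{r_j}^{(\sigma_j)}(x_j,z)\big]$. It\^o's product rule gives the usual moment equation (see also \cite[Section 5]{GS16}), in the mild sense in $L^2(\RR^{Nd})$:
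\[
\partial_zM=i\mathcal HM+\mathcal VM,\qquad
\mathcal H=\frac1{2k_o}\sum_j\sigma_j\Delta_{x_j},\qquad
\mathcal V=-\frac{k_o^2}4\sum_{j<j'}\sigma_j\sigma_{j'}\gamma_0(x_j-x_{j'}) .
\]
The potential $\mathcal V$ is bounded. With $\mathcal V(t)=e^{it\mathcal H}\mathcal Ve^{-it\mathcal H}$, iteration of Duhamel's formula gives
\[
M(\cdot,\ell)=\sum_{m\geq0}\int_{0<t_1<\cdots<t_m<\ell}\mathcal V(t_1)\cdots\mathcal V(t_m)f\dd t,\qquad f({\bf x})=\prod_jf_j^{(\sigma_j)}(x_j).
\]
By \eqref{eq:nu}, the $l$th potential is a signed sum over pairs $e^l$ of the plane waves $e^{i{\bf p}^l\cdot{\bf x}}$, ${\bf p}^l=(e^l_jq_l)_j$, integrated against $\nu({\rm d}q_l)$. Write $\sigma{\bf p}=(\sigma_jp_j)_j$. A Fourier transform shows that, for any $\psi\in L^2$,
\[
\big(e^{it\mathcal H}e^{i{\bf p}\cdot{\bf x}}e^{-it\mathcal H}\psi\big)({\bf x})
=\exp\Big(i{\bf p}\cdot{\bf x}-\frac{it}{2k_o}{\bf p}\cdot\sigma{\bf p}\Big)\,\psi\Big({\bf x}-\frac t{k_o}\sigma{\bf p}\Big).
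\]
Compose $m$ such operators. For $l<l'$ the $l$th translation acts on the $l'$th plane wave and produces the factor $\exp(-it_l\,{\bf p}^{l'}\cdot\sigma{\bf p}^l/k_o)$. Since ${\bf p}^{l'}\cdot\sigma{\bf p}^l=Q_{ll'}\,q_l\cdot q_{l'}$, the result is the integrand of $T_w$. It is symmetric in the triples $(e^l,t_l,q_l)$, so the simplex can be replaced by the cube with a factor $1/m!$. This proves \eqref{eq:series} for almost every ${\bf x}$.

Coinciding points are handled by continuity. The right-hand side of \eqref{eq:series} is continuous in ${\bf x}$, so the mixed moments of averages of the fields over small balls converge to it as the radii go to zero. These averages are thus Cauchy in every $L^{2n}$ of the probability space. By Lebesgue's differentiation theorem their limit is a version of the field. We use this version, for which \eqref{eq:series} holds at every ${\bf x}$.
\end{proof}

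\section{The scintillation regime}
\label{sec:scin}

This regime describes a wide beam that travels far through a weak medium.

\begin{definition}
\label{def:scint}
In the scintillation regime the covariance of the medium is $\eps\gamma_0$, the propagation distance is $\ell=L/\eps$, and the incident field for the shift $r=R/\eps$ is $U(\eps x-R)$, with $\eps\to0$.
\end{definition}

Substitute $t_l\to t_l/\eps$ in \eqref{eq:series}. The measure $\lambda_m$ is now built from $\gamma_0$ and $[0,L]$, and $s=k_o^2\gamma_0(0)L/4$. Neither depends on $\eps$, and
\begin{equation}
\label{eq:T}
T_w=\kappa_w\int e^{-i\Phi/\eps}\prod_{j=1}^Ne^{iP_j\cdot x_j}\,V_\eps^{(\sigma_j)}(\eps x_j-R_j-S_j)\dd\lambda_{|w|},
\qquad V_\eps=e^{i\eps L\Delta/(2k_o)}U .
\end{equation}
We have $V_\eps\to U$ in $L^2$, and $|V_\eps|\leq b$ for small $\eps$. Hence $|U|\leq b$ almost everywhere, and
\begin{equation}
\label{eq:dom}
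|T_w|\leq b^Ns^{|w|} .
\end{equation}
In particular all moments are bounded uniformly in $\eps$.

\subsection{The Gaussian summation rule}

A \emph{matching} is a set $\Pi$, possibly empty, of disjoint pairs $\{j,j'\}$ with $\sigma_j=-\sigma_{j'}$.

\begin{prop}
\label{prop:gauss}
As $\eps\to0$ we have, uniformly in the points $x_j$ and the shifts $R_j$,
\begin{equation}
\label{eq:gauss}
\EE\big[Z_1\cdots Z_N\big]=\sum_{\Pi}\ \prod_{\{j,j'\}\in\Pi}\big(\EE[Z_jZ_{j'}]-\EE[Z_j]\EE[Z_{j'}]\big)\prod_{j\ {\rm unmatched}}\EE[Z_j]+o(1).
\end{equation}
\end{prop}

\begin{proof}
\emph{Words with $Q=0$.}
If $e^l$ is the pair $\{j,j'\}$, then $Q_{ll}=\sigma_j+\sigma_{j'}$. Moreover $Q_{ll'}=\pm1$ if $e^l$ and $e^{l'}$ share exactly one index, and $Q_{ll'}=0$ if they are disjoint. Thus $Q=0$ if and only if the distinct pairs of $w$ form a matching $\Pi$.

In that case $\Phi=0$, and $P_j$ and $S_j$ involve only the variables attached to the pair that contains $j$. So the integral \eqref{eq:T} is a product over the pairs of $\Pi$ and the unmatched indices. There are $|w|!/\prod_em_e!$ words in which each $e\in\Pi$ occurs $m_e\geq1$ times, so the sum over these words factorizes too. An unmatched index contributes \eqref{eq:series} for $N=1$, which is $\EE[Z_j]$. A pair contributes \eqref{eq:series} for $N=2$ without the empty word, which is $\EE[Z_jZ_{j'}]-\EE[Z_j]\EE[Z_{j'}]$. The words with $Q=0$ therefore give exactly the sum in \eqref{eq:gauss}.

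\emph{Words with $Q\neq0$.}
By \eqref{eq:dom} it suffices to show that $T_w\to0$ uniformly for each such word. Adding $\theta$ to all the $t_l$ adds $\theta\Psi(q)$ to $\Phi$, where
\[
\Psi(q)=\frac1{2k_o}\sum_{l,l'}Q_{ll'}\,q_l\cdot q_{l'} .
\]
This polynomial is not zero and $\nu$ has a density, so $\Psi(q)\neq0$ for almost every $q$.

Suppose first that, for each index $j$ occurring in $w$, the function $V_\eps$ in \eqref{eq:T} is replaced by a fixed Lipschitz function $\tilde U$ with $|\tilde U|\leq b$. The other factors do not depend on $t$. Fix $q$ with $\Psi(q)\neq0$, and write the integrand as $e^{-i\Phi/\eps}A(t)$, with $A=0$ outside $[0,L]^{|w|}$. The translation by $\theta=\pi\eps/\Psi(q)$ changes the sign of the exponential, so that
\[
2\Big|\int e^{-i\Phi/\eps}A(t)\dd t\Big|\leq\int\big|A(t)-A\big(t+(\theta,\ldots,\theta)\big)\big|\dd t=O(|\theta|),
\]
uniformly in the $x_j$ and $R_j$. By dominated convergence in $q$, the modified term tends to zero uniformly.

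It remains to justify the replacement. If $j$ occurs in $w$, then $S_j$ is a surjective linear function of $q$ for almost every $t$. The image of $\lambda_{|w|}$ under $S_j$ thus has a density $n_j\in L^1$, independent of $\eps$. For any $\beta>0$, replacing the $j$th factor changes $T_w$ by at most
\[
b^{N-1}\big\||V_\eps-\tilde U|*n_j\big\|_\infty
\leq b^{N-1}\|V_\eps-\tilde U\|_2\,\|n_j{\bf 1}_{n_j\leq\beta}\|_2+2b^N\|n_j{\bf 1}_{n_j>\beta}\|_1 .
\]
This is arbitrarily small if we take $\beta$ large, then $\tilde U$ a mollification of $U$ close to $U$ in $L^2$, and then $\eps$ small.
\end{proof}

\subsection{The field covariance function}

Only the first two moments are left to compute. We recall the other two regimes of \cite{GS18}.

\begin{definition}
\label{def:strong}
The scattering is strong if $s\gg1$ and, for some $\bar\gamma_2>0$,
\begin{equation}
\label{eq:expand}
\gamma_0(x)=\gamma_0(0)-\tfrac12\bar\gamma_2|x|^2+o(|x|^2)\qquad\mbox{as }x\to0 .
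\end{equation}
\end{definition}

We assume \eqref{eq:expand} from now on. The speckle radius $\rho_L$, the rescaled enhanced aperture $a$, and the normalizing factor $\cZ^{\rho_o}$ are
\begin{equation}
\label{eq:scales}
\rho_L=\frac2{\sqrt{\bar\gamma_2k_o^2L}},\qquad
a=\frac L{k_o\rho_L}=\frac{\sqrt{\bar\gamma_2L^3}}2,\qquad
\cZ^{\rho_o}=\frac{6^d}{(\pi\bar\gamma_2L^3)^d}\,\frac1{(1+\rho_o^2/\rho_L^2)^{d/2}} .
\end{equation}
In the notation of \cite{GS18}, $a=\sqrt{3/2}\,\eps\mathcal A_L$. Let $R_o>0$ bound the camera and the shifts:
\begin{equation}
\label{eq:Ro}
A_o\subset\{x:|\eps x|\leq R_o\},\qquad|R|,|R'|\leq R_o .
\end{equation}

\begin{definition}
\label{def:aperture}
The enhanced aperture is large if $a$ is large compared with $R_o$ and with the radius of $U$. We measure this by
\[
\eta_a=\Big(\int\min\Big(1,\frac{|X|+R_o}a\Big)^2|U(X)|^2\dd X\Big)^{1/2},
\]
which tends to zero as $a\to\infty$.
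\end{definition}

The functions $U$ and $\gamma_0$ are fixed, while $(s,a)$ takes every value in $(0,\infty)^2$ as $(k_o,L)$ varies. Below, $K$ and $c$ are positive constants that depend only on $d$, $U$ and $\gamma_0$. From line to line $K$ may increase and $c$ may decrease. We write $O(\eta)$ for a quantity that is bounded by $K\eta$ once $\eps$ is small enough. The threshold on $\eps$ may depend on $k_o,L,R_o,\rho_o$, but not on the points, the shifts or the camera.

\begin{lemma}
\label{lem:second}
There are $c>0$ and a bounded function $\alpha$, with $\alpha(s)\to0$ as $s\to\infty$, such that the following holds for $s\geq1$. Set
\begin{equation}
\label{eq:eta}
\eta=\eta_a+(1+a^d)e^{-cs}.
\end{equation}
For $|\eps x|,|\eps x'|\leq2R_o$ and $|R|,|R'|\leq R_o$,
\begin{equation}
\label{eq:second}
\frac{|\EE[E_r(x)]|^2}{\sqrt{\cZ^0}}=O(\eta),\qquad
\frac{\EE\big[E_r(x)\overline{E_{r'}(x')}\big]}{\sqrt{\cZ^0}}=\Lambda(R'-R)\,g\Big(\frac{x-x'}{\rho_L}\Big)+O(\eta),
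\end{equation}
where $g$ is a real even function, depending on $s$, such that
\begin{equation}
\label{eq:g}
\big|g(y)-e^{-|y|^2/8}\big|\leq\alpha(s)\,e^{-c|y|^2}.
\end{equation}
\end{lemma}

This is a local central limit theorem, and we prove it by the usual Fourier method. The limiting Gaussian integral is the one computed in \cite{GS18}.

\begin{proof}
Note that $\sqrt{\cZ^0}=(6\pi)^{d/2}(2\pi a)^{-d}$. The first estimate follows from $|\EE[E_r(x)]|^2\leq b^2e^{-s}$.

For the second, put $y=(x-x')/\rho_L$ and $\gamma=\gamma_0/\gamma_0(0)$. When $N=2$ and the signs are opposite, there is one word of each length $m$, with $\Phi=0$ and $S_1=S_2=k_o^{-1}\sum_lt_lq_l$. Hence
\[
\EE\big[E_r(x)\overline{E_{r'}(x')}\big]=\sum_{m\geq0}\int W\dd\mu_m,\qquad
W(S)=V_\eps(\eps x-R-S)\,\overline{V_\eps}(\eps x'-R'-S),
\]
where $\mu_m$ is the image of $e^{-s}e^{iP_1\cdot(x-x')}\lambda_m/m!$ under $S_1$. Its total variation is at most $e^{-s}s^m/m!$, and by \eqref{eq:nu}
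\[
\hat\mu_m\Big(\frac\xi a\Big)=e^{-s}\frac{(s\varphi)^m}{m!},\qquad
\varphi(\xi,y)=\int_0^1\gamma\big(\rho_L(y-t\xi)\big)\dd t .
\]
The terms $m\leq d$ contribute at most $Ks^de^{-s}=\sqrt{\cZ^0}\,O(\eta)$. The remaining transforms add up to $H_s=e^{-s}\sum_{m>d}(s\varphi)^m/m!$, which we now estimate.

Since $s\rho_L^2=\gamma_0(0)/\bar\gamma_2$, the expansion \eqref{eq:expand} shows that, locally uniformly as $s\to\infty$,
\[
H_s(\xi,y)\longrightarrow H(\xi,y)=\exp\Big(-\frac12\int_0^1|y-t\xi|^2\dd t\Big)=\exp\Big(-\frac{|y|^2}8-\frac16\Big|\xi-\frac{3y}2\Big|^2\Big).
\]
The function $\gamma$ is the characteristic function of a density, so $|\gamma|<1$ away from the origin and $\gamma\to0$ at infinity. With \eqref{eq:expand} this gives $1-|\gamma(x)|\geq c|x|^2/(1+|x|^2)$. Writing $D=|\xi|^2+|y|^2$, we obtain
\[
s(1-|\varphi|)\geq\frac{c\,s\rho_L^2}{1+2\rho_L^2D}\int_0^1|y-t\xi|^2\dd t\geq c\min(D,s),
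\]
and therefore
\[
|H_s|\leq\min\big(1,(s|\varphi|)^{d+1}\big)\,e^{-c\min(D,s)} .
\]
Minkowski's inequality gives $\|\varphi(\cdot,y)\|_{d+1}\leq\|\gamma\|_{d+1}\int_0^1(t\rho_L)^{-d/(d+1)}\dd t$. Thus
\[
\int_{D>s}|H_s|\dd\xi\leq Ks^{d+1}\rho_L^{-d}e^{-cs}\leq Ke^{-cs/2}.
\]
On $\{D\leq s\}$ we have $|H_s|\leq e^{-cD}$. Together with the locally uniform convergence, this shows that $e^{cD/2}(H_s{\bf 1}_{D\leq s}-H)$ is bounded and tends to zero uniformly on $\RR^{2d}$. Consequently the real even function
\[
g(y)=(6\pi)^{-d/2}\int_{D\leq s}H_s(\xi,y)\dd\xi
\]
satisfies \eqref{eq:g}. By Fourier inversion, $\sum_{m>d}\mu_m$ has the density
\[
\frac1{(2\pi a)^d}\int e^{i\xi\cdot S/a}H_s(\xi,y)\dd\xi
=\sqrt{\cZ^0}\,\Big(g(y)+O\big(\min(1,|S|/a)+e^{-cs}\big)\Big).
\]

We integrate this density against $W$. The Cauchy-Schwarz inequality gives $\|W\|_1\leq\|U\|_2^2$ and
\[
\int|W(S)|\min(1,|S|/a)\dd S\leq\|U\|_2\big(3\eta_a+\|V_\eps-U\|_2\big)=O(\eta).
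\]
Finally $|\hat V_\eps|=|\hat U|$, so $\int W\dd S=\Lambda(R'-R+\eps\rho_Ly)$ by \eqref{eq:Lambda}. The function $\Lambda$ is bounded and uniformly continuous, and $g$ vanishes at infinity. Hence $g(y)\int W\dd S-g(y)\Lambda(R'-R)$ tends to zero uniformly as $\eps\to0$.
\end{proof}

\subsection{Extraction of the mask autocorrelation}

We can now prove the main result, which is \cite[Proposition 4.3]{GS18} with an error bound. The size of the camera enters through
\[
\delta=\frac{(\rho_o^2+\rho_L^2)^{d/2}}{|A_o|} .
\]
For a camera of radius $r_A$, the condition $\delta\ll1$ reads $r_A\gg\sqrt{\rho_o^2+\rho_L^2}$. It follows from the condition of \cite{GS18}, which is the same inequality for the smaller number $R_A=\eps r_A$.

\begin{prop}
\label{prop:main}
In the regimes of Definitions \ref{def:scint}, \ref{def:strong} and \ref{def:aperture}, and for $\delta\ll1$, the empirical intensity covariance is self-averaging and
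\begin{equation}
\label{eq:formula}
C^{\rho_o}_{r,r'}\simeq\cZ^{\rho_o}\,|\Lambda(R'-R)|^2
=\cZ^{\rho_o}\Big|\frac1{(2\pi)^d}\int|\hat U(\zeta)|^2e^{i\zeta\cdot(R'-R)}\dd\zeta\Big|^2 .
\end{equation}
Precisely, let $s\geq1$, $\eta\leq1$ and $\rho_o\geq0$. For all sufficiently small $\eps$, and all cameras and shifts satisfying \eqref{eq:Ro},
\begin{equation}
\label{eq:main}
\EE\bigg[\Big|\frac{C^{\rho_o}_{r,r'}}{\cZ^{\rho_o}}-|\Lambda(R'-R)|^2\Big|^2\bigg]
\leq K\Big(\delta+\delta^2+\alpha(s)^2+\Big(1+\frac{\rho_o^2}{\rho_L^2}\Big)^d\eta\Big).
\end{equation}
\end{prop}

In \cite{GS18} the regimes are applied in succession: $\eps\to0$, then $s\to\infty$, then $a\to\infty$. In these limits $\alpha(s)$ and $\eta$ vanish. Whatever the value of the ratio $\rho_o/\rho_L$, the mean-square error is then at most $K(\delta+\delta^2)$, with $K$ independent of that ratio. The limits in $s$ and $a$ may also be taken jointly, for instance by letting $L\to\infty$ at fixed $k_o$. (The Fourier form of \eqref{eq:formula} is printed in \cite{GS18} with $(R'-R)/2$ in the exponent. Identity \eqref{eq:Lambda} shows that this is a misprint.)

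\begin{proof}
Set $R_1=R$, $R_2=R'$ and
\[
F_j=(\cZ^0)^{-1/4}E_{R_j/\eps},\qquad\Lambda_{jj'}=\Lambda(R_{j'}-R_j),\qquad G(x)=g(x/\rho_L).
\]
Apply Proposition \ref{prop:gauss} and Lemma \ref{lem:second} to a product of $n\leq4$ intensities. An incomplete matching leaves at least two mean fields, so it contributes $O(\eta)$. The complete matchings correspond to the permutations $\tau$ of $\{1,\ldots,n\}$. For $|\eps x_l|\leq2R_o$ and $j_l\in\{1,2\}$ we thus have
\begin{equation}
\label{eq:perm}
\EE\Big[\prod_{l=1}^n|F_{j_l}(x_l)|^2\Big]=\sum_\tau\prod_{l=1}^n\Lambda_{j_lj_{\tau(l)}}G(x_l-x_{\tau(l)})+O(\eta).
\end{equation}
Each fixed point of $\tau$ gives the factor $\Lambda(0)g(0)$. By inclusion-exclusion, subtracting this constant from every intensity restricts the sum to the permutations without fixed points. We may integrate the resulting identity against kernels $\chi$ centered in $A_o$, because the moments are bounded uniformly in $\eps$ and the mass of $\chi$ outside $\{|\eps x|\leq R_o\}$ tends to zero. This gives the moments on $A_o$ of
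\[
J_j=\chi*|F_j|^2-\Lambda(0)g(0).
\]
Subtracting constants does not change \eqref{eq:C}, so
\begin{equation}
\label{eq:CJ}
C^{\rho_o}_{r,r'}/\cZ^0=\av{J_1J_2}-\av{J_1}\av{J_2}.
\end{equation}

For $n=2$ only the transposition remains, and
\begin{equation}
\label{eq:mean}
\EE\big[\av{J_1J_2}\big]=C_*+O(\eta),\qquad C_*=|\Lambda(R'-R)|^2\,(\chi*\chi*G^2)(0).
\end{equation}

For $n=4$ take $(j_1,j_2,j_3,j_4)=(1,2,1,2)$. Three double transpositions and six $4$-cycles remain. Each of them has two disjoint links $\{l_1,l_2\}$ and $\{l_3,l_4\}$ of the form $\{l,\tau(l)\}$. If we bound the other two factors $G$ by $K$, we see that its contribution to $\EE[\prod_lJ_{j_l}(x_l)]$ is at most
\[
K\,h(x_{l_1}-x_{l_2})\,h(x_{l_3}-x_{l_4}),\qquad h=\chi*\chi*|G| .
\]
Averaging the four points independently over $A_o$ gives
\begin{equation}
\label{eq:var1}
\EE\big[\av{J_1}^2\av{J_2}^2\big]\leq K\frac{\|h\|_1^2}{|A_o|^2}+K\eta .
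\end{equation}
Now take $x_1=x_2=x$ and $x_3=x_4=x'$. The permutation $(12)(34)$ contributes $C_*^2$. For each of the other eight, both links can be chosen to join $\{1,2\}$ to $\{3,4\}$, since a $4$-cycle offers two choices of disjoint links. Each of them thus contributes at most $Kh(x-x')^2$. Averaging over $x,x'$ and using \eqref{eq:mean}, we get
\begin{equation}
\label{eq:var2}
\EE\big[(\av{J_1J_2}-C_*)^2\big]\leq K\frac{\|h\|_1\|h\|_\infty}{|A_o|}+K\eta .
\end{equation}

Let $v=(1+\rho_o^2/\rho_L^2)^{-d/2}=\cZ^{\rho_o}/\cZ^0$. The function $e^{-c|x|^2/\rho_L^2}$ has integral at most $K\rho_L^d=Kv\delta|A_o|$, and its convolution with $\chi*\chi$ is at most $K\min(1,\rho_L^d/\rho_o^d)\leq Kv$. Also, the convolution of $e^{-|x|^2/(4\rho_L^2)}$ with $\chi*\chi$ equals $v$ at the origin. By \eqref{eq:g},
\[
\|h\|_1\leq Kv\delta|A_o|,\qquad\|h\|_\infty\leq Kv,\qquad\big|C_*-v|\Lambda(R'-R)|^2\big|\leq Kv\,\alpha(s).
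\]
Combining these bounds with \eqref{eq:CJ}, \eqref{eq:var1} and \eqref{eq:var2}, and dividing by $v^2$, we obtain \eqref{eq:main}.
\end{proof}

\begin{remark}
The last term of \eqref{eq:main} accounts for two real effects. First, the unscattered intensity, of order $e^{-s}$, has to be small compared with the scattered one, of order $a^{-d}$. Second, large pixels require a flatter mean intensity. Indeed, by Jensen's inequality $\EE[C^{\rho_o}_{r,r}]$ is at least the spatial variance of $\EE[I_r]$ over the camera. For a camera of radius $R_A/\eps$ the limit of this variance as $\eps\to0$ does not depend on $\rho_o$, whereas $\cZ^{\rho_o}\to0$ as $\rho_o\to\infty$. Under the assumption $\rho_o=O(\rho_L)$ made in \cite[Section 6]{GS18}, the factor in front of $\eta$ is bounded.
\end{remark}

\begin{remark}
Proposition \ref{prop:gauss} needs neither strong scattering nor a large aperture. For $N=4$ it gives
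\[
{\rm Cov}\big(|E_r(x)|^2,|E_{r'}(x')|^2\big)=\big|\EE[E_r(x)\overline{E_{r'}(x')}]\big|^2-\big|\EE[E_r(x)]\,\EE[E_{r'}(x')]\big|^2+o(1),
\]
which is the difference of two squares found in \cite[Proposition 4.2]{GS18}.
\end{remark}

\section{Summary and concluding remarks}
\label{sec:con}

We have derived the imaging formula \eqref{eq:formula} from the single series \eqref{eq:series}. In the scintillation scaling this series has a majorant that does not depend on $\eps$, so the limit can be taken one word at a time. The matrix \eqref{eq:Q} then separates the Gaussian pairings from the terms that vanish. The same series with $N=2$ gives the field covariance under strong scattering. Self-averaging follows from the case $N=8$, where it reduces to a bound on nine permutations.

For the summation rule, the only property of the medium that we used is that its spectral measure is finite and has a density. The argument gives no rate in $\eps$, and the imaging formula requires none. A rate is needed if the optical depth is to grow as $\eps\to0$, and for that regime we refer to \cite{BN1,BN3}.

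\end{document}
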